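\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}

\newcommand{\dc}{\mathcal D}
\newcommand{\fc}{\mathcal F}
\newcommand{\gc}{\mathcal G}
\newcommand{\cb}{\mathbb C}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of $L^p$ regularity with control of supports\\ for the Cauchy-Riemann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it 2020 A.M.S. Classification}: 32W05, 32C30, 32A26.\newline
{\it Key words}: Cauchy-Riemann equation, currents, Dolbeault isomorphism, $L^p$ estimates.}

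This note gives a direct proof of the main theorem of C. Laurent-Thi\'ebaut's paper \cite{LaLp} (Th\'eor\`eme 0.1 there), which compares smooth forms, $L^p_{loc}$ forms and currents on an arbitrary complex manifold while keeping track of supports. Beyond elementary distribution theory, the proof uses only the Calder\'on-Zygmund theorem for the Euclidean Laplacian, and that only for the $W^{1,p}$ regularity.

In the first part we prove

\begin{thm}\label{main}
Let $E$ be a holomorphic vector bundle over an $n$-dimensional complex manifold $X$, and let $f\in (L^p_{loc})^{r,q}(X,E)$, where $1\leq p\leq\infty$, $0\leq r\leq n$ and $1\leq q\leq n$.

(i) If $\opa f=0$ and $U$ is a neighborhood of $\supp f$, then $f-\opa g$ is smooth on $X$ for some $g\in (L^p_{loc})^{r,q-1}(X,E)$ with $\supp g\subset U$.

(ii) If $f=\opa S$ with $S\in\dc'^{r,q-1}(X,E)$ and $U$ is a neighborhood of $\supp S$, then $f=\opa g$ on $X$ for some $g\in (L^p_{loc})^{r,q-1}(X,E)$ with $\supp g\subset U$.

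When $1<p<\infty$, one can take $g\in (W^{1,p}_{loc})^{r,q-1}(X,E)$ in both assertions.
\end{thm}

In \cite{LaLp}, assertion (i) is stated with $g\in L^p_{loc}$ and assertion (ii) with $g\in W^{1,p}_{loc}$, both for all $p\geq 1$. \emph{The $W^{1,p}_{loc}$ conclusion in (ii) is false for $p=1$}, and also for $p=\infty$. The second part gives counterexamples on every manifold and in every bidegree, and shows that at these two exponents our solution still gains $s$ derivatives for each $s<1$. Every other case of the original statement is contained in Theorem \ref{main}.

The argument of \cite{LaLp} starts from the Dolbeault lemmas for smooth forms, $L^p_{loc}$ forms and currents, and deduces the Dolbeault isomorphisms from the de Rham-Weil theorem. It then recovers the support by solving further equations on its complement. The $W^{1,p}$ regularity is drawn from the estimates of R. Beals, P. Greiner and N. Stanton \cite{BGS} for the $\opa$-Neumann problem. E. Amar (see section 2.2 of \cite{Am}) pointed out that the hypotheses of \cite{BGS} are not verified at this step. He proved (ii) for compactly supported $S\in L^p$ under pseudoconvexity assumptions, and remarked that these seemed difficult to remove. The proof below does not need them.

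Another known route goes through a global homotopy formula $I=\opa A+A\opa+R$ with $R$ smoothing. Such a formula can be obtained from a pseudodifferential parametrix, as in M.F. Atiyah and R. Bott \cite{AtBo}, or from the $\opa$ version, due to E.M. Chirka \cite{Ch}, of G. de Rham's regularization \cite{dR}. Laurent-Thi\'ebaut takes this route to the $L^p_{loc}$ Dolbeault isomorphism on CR manifolds, using operators built by S. Sambou (see Theorem 2.4 in \cite{LaCR} and the references given there). These regularization methods are the closest to ours. The idea of treating one chart after another is de Rham's. Subtracting the $\opa$ of a truncated local solution is also the basic step of Grauert's bump method (see \cite{HeLe}), and the Bochner-Martinelli-Koppelman formula is applied to truncated forms in \cite{LaLp}, as is its CR analogue to truncated currents in \cite{LaCR}.

Our simplification is that no global homotopy formula has to be constructed. If $K$ is the Bochner-Martinelli operator of a chart and $\chi$ is a cutoff function in that chart, the substitution
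$$S\longmapsto S-\opa\big(\chi K(\chi S)\big)$$
does not change $\opa S$, removes the singularities of $S$ in the interior of $\{\chi=1\}$, and creates no new ones. Repeating it with cutoff functions supported in $U$ proves (i) and (ii) together, and the support condition holds by construction. We need no Dolbeault lemma, sheaf cohomology, boundary value problem, pseudodifferential calculus or mollifier. The Dolbeault isomorphisms come out as a corollary.

\section{$L^p_{loc}$ regularity in complex manifolds}\label{s1}

Throughout, $X$ is a complex manifold of dimension $n\geq1$, countable at infinity, and $E$ is a holomorphic vector bundle over $X$. We write $\dc'^{r,k}(X,E)$ for the space of $E$-valued currents of bidegree $(r,k)$, with $\dc'^{r,-1}(X,E)=0$. The symbol $(\fc,\gc)$ stands for any one of the following pairs of regularity classes:
\begin{equation}\label{pairs}
\begin{gathered}
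(\ci,\ci),\qquad (L^p_{loc},L^p_{loc})\quad\text{with } 1\leq p\leq\infty,\\
(L^p_{loc},W^{1,p}_{loc})\quad\text{with } 1<p<\infty.
\end{gathered}
\end{equation}
These classes are local, they are preserved by changes of coordinates and by multiplication by smooth functions, and $\ci\subset\gc\subset\fc$. A current \emph{is $\fc$ at $x$} if its coefficients are of class $\fc$ on some neighborhood of $x$. We write $S\in\fc$ if $S$ is $\fc$ at every point.

We first recall the Bochner-Martinelli operator. Let $N$ be the Newton kernel of $\cb^n$. It satisfies $\Delta N=\delta_0$, it is smooth away from $0$, and its first derivatives are locally integrable. Let $\iota_k$ be the interior product with $\pa/\pa\ol z_k$, and put $\vartheta=4\sum_k\iota_k\,\pa/\pa z_k$, the derivatives acting on coefficients. The relations $\iota_k(d\ol z_l\wedge u)+d\ol z_l\wedge\iota_k u=\delta_{kl}u$ give $\opa\vartheta+\vartheta\opa=\Delta$. For a compactly supported current $u$ on $\cb^n$, scalar or vector valued, set
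$$Ku=\vartheta(N*u),$$
where the convolution is taken coefficient by coefficient. The operator $K$ lowers the bidegree by $(0,1)$. Since convolution commutes with $\opa$, we obtain the Bochner-Martinelli-Koppelman formula
\begin{equation}\label{BMK}
u=\opa Ku+K\opa u.
\end{equation}

We use the Calder\'on-Zygmund theorem in the following form (Theorem 9.9 in \cite{GiTr}): \emph{if $1<p<\infty$ and $u\in L^p(\cb^n)$ has compact support, then $N*u\in W^{2,p}_{loc}(\cb^n)$.}

\begin{prop}\label{local}
If a compactly supported current $u$ on $\cb^n$ is $\fc$ at $x$, then $Ku$ is $\gc$ at $x$.
\end{prop}
\begin{proof}
Take a test function $\varphi$, equal to $1$ near $x$, such that $\varphi u\in\fc$. Then $K(\varphi u)\in\gc$: this is clear for the first pair in \eqref{pairs}, it is Young's inequality for the second, and it is the Calder\'on-Zygmund theorem for the third. The remainder $K((1-\varphi)u)$ is smooth near $x$, because $(1-\varphi)u$ vanishes near $x$ and $N$ is smooth away from $0$.
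\end{proof}

By a \emph{cutoff function} on $X$ we mean a smooth function $\chi$ with compact support in a holomorphic chart $V$ over which $E$ is holomorphically trivial. The chart and the trivialization are chosen once for each $\chi$. For $S\in\dc'^{r,k}(X,E)$, they turn $\chi S$ into a compactly supported current on $\cb^n$. Thus $K(\chi S)$ is defined on $V$, and $\chi K(\chi S)$, extended by zero, belongs to $\dc'^{r,k-1}(X,E)$.

\begin{prop}\label{step}
Let $S\in\dc'^{r,k}(X,E)$ satisfy $\opa S\in\fc$, and let $\chi$ be a cutoff function. If $S$ is $\gc$ at $x$, or if $\chi=1$ near $x$, then $S'=S-\opa\big(\chi K(\chi S)\big)$ is $\gc$ at $x$.
\end{prop}
\begin{proof}
Outside $\supp\chi$ we have $S'=S$, so we may assume $x\in V$. On $V$, formula \eqref{BMK} for $u=\chi S$ gives
\begin{equation}\label{key}
S'=(1-\chi^2)S-\opa\chi\wedge K(\chi S)+\chi K\big(\opa\chi\wedge S+\chi\,\opa S\big).
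\end{equation}
If $S$ is $\gc$ at $x$, both arguments of $K$ are $\fc$ at $x$, so all three terms are $\gc$ at $x$ by Proposition \ref{local}. If $\chi=1$ near $x$, the first two terms vanish near $x$. In the third, the argument of $K$ equals $\opa S$ near $x$, and Proposition \ref{local} applies again.
\end{proof}

It remains to repeat this step along the support of $S$.

\begin{prop}\label{global}
Let $S\in\dc'^{r,k}(X,E)$, $0\leq r,k\leq n$, and let $U$ be a neighborhood of $\supp S$. There is $T\in\dc'^{r,k-1}(X,E)$, supported in $U$, such that for every pair $(\fc,\gc)$ with $\opa S\in\fc$:

(a) $S-\opa T\in\gc$;

(b) if moreover $S\in\fc$, then $T\in\gc$.
\end{prop}
\begin{proof}
Since $\supp S$ is closed, there are cutoff functions $\chi_1,\chi_2,\dots$ whose supports lie in $U$ and form a locally finite family in $X$, and such that near each point of $\supp S$ one of them is identically $1$. (Write $\supp S$ as a locally finite union of compact sets, take a locally finite family of neighborhoods of these sets in $U$, and choose finitely many cutoff functions in each neighborhood. If the resulting list is finite, continue it by zeros.) Put
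$$S_0=S,\qquad T_j=\chi_jK(\chi_jS_{j-1}),\qquad S_j=S_{j-1}-\opa T_j,\qquad T=\sum_{j\geq1}T_j.$$
The sum is locally finite, so $T$ is a current supported in $U$. As $\opa S_j=\opa S\in\fc$ for all $j$, Proposition \ref{step} applies at every step.

(a) Fix $x\in X$. Some $S_m$ is $\gc$ at $x$: take $m=0$ if $x\notin\supp S$, and otherwise take $m$ such that $\chi_m=1$ near $x$. Then $S_j$ is $\gc$ at $x$ for all $j\geq m$, and $S-\opa T=S_j$ near $x$ when $j$ is large.

(b) The pair $(\fc,\fc)$ also occurs in \eqref{pairs}, so Proposition \ref{step} gives $S_j\in\fc$ for all $j$. By Proposition \ref{local} every $T_j$ is in $\gc$, and hence so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), apply Proposition \ref{global} to $S=f$ and take $g=T$. Since $\opa f=0$, assertion (a) for the pair $(\ci,\ci)$ shows that $f-\opa g$ is smooth. Assertion (b) with $\fc=L^p_{loc}$ gives the regularity of $g$.

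For (ii), apply Proposition \ref{global} to $S$ and take $g=S-\opa T$. Then $\opa g=f$ and $\supp g\subset U$. Assertion (a) with $\fc=L^p_{loc}$ gives the regularity of $g$.
\end{proof}

We can now recover the isomorphisms from which \cite{LaLp} starts. For $\fc=\ci$ or $L^p_{loc}$, let $H^{r,q}_{\fc}(X,E)$ be the $\opa$-cohomology of the $E$-valued forms $u$ with $u\in\fc$ and $\opa u\in\fc$. Let $H^{r,q}_{cur}(X,E)$ be that of currents.

\begin{cor}\label{dolbeault}
For $1\leq p\leq\infty$ and $0\leq r,q\leq n$, the inclusions induce isomorphisms
$$H^{r,q}_{\ci}(X,E)\to H^{r,q}_{L^p_{loc}}(X,E)\to H^{r,q}_{cur}(X,E).$$
The same is true for cohomology with compact supports.
\end{cor}
\begin{proof}
Use Proposition \ref{global} (a) with the pair $(\fc,\fc)$. A closed current $S$ is cohomologous to $S-\opa T\in\fc$, and a form $\opa S\in\fc$ has the primitive $S-\opa T\in\fc$. Hence $H^{r,q}_{\fc}(X,E)\to H^{r,q}_{cur}(X,E)$ is bijective for both choices of $\fc$. For compact supports, take $U$ relatively compact.
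\end{proof}

In particular, suppose that $1<p<\infty$, that $q\geq1$ and that the smooth cohomology with compact supports vanishes in bidegree $(r,q)$. By Corollary \ref{dolbeault} and Theorem \ref{main} (ii), every $\opa$-closed, compactly supported $L^p$ form of that bidegree has a compactly supported $W^{1,p}$ primitive. This recovers the answer given in \cite{LaLp} to a question of G. Tomassini (see also \cite{AmMo} and \cite{Am}).

\section{The exponents $p=1$ and $p=\infty$}\label{s2}

In this section $p$ is $1$ or $\infty$. The proof of Theorem \ref{main} does not depend on what follows. We show that its restriction on $p$ is necessary, whatever support is allowed for the solution.

\begin{prop}\label{counter}
Let $p\in\{1,\infty\}$, $0\leq r\leq n$ and $1\leq q\leq n$, and let $E$ have positive rank. There is a compactly supported $E$-valued $(r,q-1)$-form $S$ on $X$ such that $S$ and $\opa S$ are in $L^p$, but $\opa g=\opa S$ has no solution $g\in(W^{1,p}_{loc})^{r,q-1}(X,E)$.
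\end{prop}
\begin{proof}
We start from the classical logarithmic examples in one variable. For $0<|w|<1/2$, put $\ell=\log|w|^2$ and define $\sigma$ as follows:
\begin{align*}
p=1:&& \sigma&=\frac1{w\ell}, & \frac{\pa\sigma}{\pa\ol w}&=-\frac1{|w|^2\ell^2}, & \frac{\pa\sigma}{\pa w}&=-\frac{\ell+1}{w^2\ell^2};\\
p=\infty:&& \sigma&=w\ell, & \frac{\pa\sigma}{\pa\ol w}&=\frac{w}{\ol w}, & \frac{\pa\sigma}{\pa w}&=\ell+1.
\end{align*}
Since $w\sigma(w)\to0$ as $w\to0$, Stokes' formula shows that the expression for $\pa\sigma/\pa\ol w$ holds across $0$ in the sense of distributions. In both cases $\sigma$ and $\pa\sigma/\pa\ol w$ are in $L^p$, while $\pa\sigma/\pa w$ is not in $L^p$ on any punctured neighborhood of $0$. So $\sigma$ is not $W^{1,p}$ near $0$.

Choose a chart of $X$ onto the polydisc of radius $1/2$, with a holomorphic frame $(e_i)$ of $E$ over it. Let $D=\{|w|<1/4\}$, and let $\theta$ be a cutoff function in this chart equal to $1$ on $D^n$. With empty products equal to $1$, set
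$$\omega=dz_1\wedge\dots\wedge dz_r\otimes e_1,\qquad S=\theta\,\sigma(z_1)\,d\ol z_2\wedge\dots\wedge d\ol z_q\wedge\omega.$$
Then $S$ and $\opa S$ are in $L^p$. Suppose that $\opa g=\opa S$ with $g\in W^{1,p}_{loc}$. Comparing the coefficients of $d\ol z_1\wedge\dots\wedge d\ol z_q\wedge\omega$, we get
$$\frac{\pa\sigma}{\pa\ol w}(z_1)=\sum_{k=1}^q\frac{\pa g_k}{\pa\ol z_k}\quad\text{on }D^n,$$
where each $g_k$ is, up to sign, a coefficient of $g$. Integrate in $z'=(z_2,\dots,z_n)$ against a test function $\varphi$ on $D^{n-1}$ of integral $1$. This gives, on $D$,
$$\frac{\pa\sigma}{\pa\ol w}=\frac{\pa b}{\pa\ol w}+c,\qquad b=\int g_1\varphi\,dV(z'),\quad c=-\sum_{k=2}^q\int g_k\frac{\pa\varphi}{\pa\ol z_k}\,dV(z'),$$
with $b,c\in W^{1,p}_{loc}(D)$. (If $n=1$, take $b=g_1$ and $c=0$.) Let $\psi$ be a test function on $D$ equal to $1$ near $0$, and put $v=\frac1{\pi w}*(\psi c)$. Young's inequality, applied to $\psi c$ and to its first derivatives, gives $v\in W^{1,p}_{loc}$. Near $0$ we have $\pa v/\pa\ol w=c$, so $\sigma-b-v$ is holomorphic there. Hence $\sigma$ is $W^{1,p}$ near $0$, a contradiction.
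\end{proof}

Any smaller gain of regularity does hold. For $0<s<1$, let $W^{s,1}_{loc}$ denote the usual fractional Sobolev class and $W^{s,\infty}_{loc}$ the class of locally $s$-H\"older functions.

\begin{prop}
If $p\in\{1,\infty\}$, the forms $g$ constructed in the proof of Theorem \ref{main} belong to $W^{s,p}_{loc}$ for every $0<s<1$.
\end{prop}
\begin{proof}
A first derivative $\kappa$ of $N$ satisfies $|\kappa(z)|\leq C|z|^{1-2n}$ and $|\nabla\kappa(z)|\leq C|z|^{-2n}$. Splitting the integral at $|z|=2|h|$, we find
$$\int_{|z|<R}|\kappa(z+h)-\kappa(z)|\,dV(z)\leq C_R\,|h|\log\frac1{|h|},\qquad 0<|h|<\tfrac12.$$
If $u\in L^p$ has compact support, Young's inequality then gives
$$\|Ku(\cdot+h)-Ku\|_{L^p(B)}=O\Big(|h|\log\frac1{|h|}\Big)$$
on every ball $B$, so that $Ku\in W^{s,p}_{loc}$. The pair $(L^p_{loc},W^{s,p}_{loc})$ may therefore be added to the list \eqref{pairs}, and the proofs of section \ref{s1} apply unchanged. The current $T$ does not depend on the pair, so the same $g$ serves for all $s$.
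\end{proof}

\end{document}
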